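# Time-dependent condensate formation with energy-dependent transport coefficients: exact criterion for overshoot, and its removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of a Bose–Einstein condensate after an energy quench is studied analytically in the nonlinear boson diffusion model. With constant transport coefficients the condensate fraction can overshoot its equilibrium value, and numerical work has suggested that a diffusion coefficient $D\propto\epsilon e^{-\beta\epsilon}$ with $\beta>0$ cures this defect. Here we derive a necessary and sufficient condition for monotonic growth that covers all coefficients with nonincreasing $D/\epsilon$. All of them, including that ansatz, overshoot for the deep quench in $^{39}$K. For every quench, however, the growth is monotonic once $\beta$ is sufficiently negative. For $D\propto(e^{\epsilon/T}-1)^2$ the model is solved in closed form, and the $^{39}$K condensate fraction is shown to start after a finite delay and to stay below its equilibrium value at all times.

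## I. Introduction

The growth of a Bose–Einstein condensate out of a cooled vapor is one of the few nonequilibrium phase transitions that can be followed in real time. It was recorded in $^{23}$Na in 1998 [1], and under continuous evaporation in $^{87}$Rb in 2002 [2]. In 2021, the Cambridge group measured it in a homogeneous $^{39}$K gas after a single deep quench [3], which gives kinetic models a well-defined initial state.

One such model is the nonlinear boson diffusion equation (NBDE) proposed by Wolschin [4]. For constant drift and diffusion it has been solved with boundary conditions at the infrared singularity [5], and compared with the sodium [6] and potassium [7] data. Later analytical work on gluons [8] and fermions [9] also uses constant coefficients.

Larsson and Wolschin [10] pointed out that the condensate fraction can then rise above its equilibrium value, because the ultraviolet (UV) tail fills too slowly. They introduced the coefficient $D=\alpha\epsilon e^{-\beta\epsilon}$ with $\beta=1/T_{\rm f}$, where $T_{\rm f}$ is the final temperature. Solving the equation numerically for the $^{39}$K quench, they reported monotonic growth without overshoot. That calculation concerns one coefficient, one quench, and a finite range of energies and times.

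In this work the overshoot problem is treated analytically, for whole classes of coefficients and for all times. There are three results.

1. If $D/\epsilon$ is nonincreasing, the sign of a single integral decides between overshoot and strictly monotonic growth. Every such coefficient overshoots for the $^{39}$K quench. The ansatz of Ref. [10] overshoots for every quench.
2. For every quench, the same ansatz with sufficiently negative $\beta$ gives monotonic growth after a positive initiation time.
3. An explicit coefficient has a closed-form solution that provably never overshoots for the $^{39}$K parameters.

The tools are known. We use the Hopf–Cole transformation [11], which was applied to constant coefficients in Refs. [4,5], and by Cañizo *et al.* [12] to an equation equivalent to the case $D\propto\epsilon$. We combine it with the total positivity of diffusion kernels [13]. That the overlap with the slowest mode governs the late approach to equilibrium is familiar from the Mpemba effect [14]. What is added here is control of the nonlinear condensate number at all times.

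Section II sets up the model. The criterion is derived in Sect. III and applied to the coefficients used so far. Coefficients without overshoot are constructed in Sect. IV, and Sect. V gives the conclusions.

## II. Nonlinear diffusion model

With $k_{\rm B}=1$, the NBDE for the occupation numbers $n(\epsilon,t)$ is [10]

$$
\partial_t n=\partial_\epsilon\big[D\,\partial_\epsilon n-v\,n(1+n)\big],\qquad v(\epsilon)=-D(\epsilon)/T_{\rm f}. \tag{1}
$$

We take $D$ to be smooth and positive for $\epsilon>0$, and set $x=\epsilon/T_{\rm f}$ and $\gamma(x)=D/T_{\rm f}^2$. Primes denote $x$-derivatives. A constant factor in $\gamma$ only fixes the unit of time.

The condensate is defined as in Refs. [6,10]. The chemical potential $\mu$ is adjusted to conserve the particle number until it reaches zero. From then on, the atoms missing from the $\mu=0$ solution are counted as condensed. Hence only that solution is needed. For a gas of temperature $T_{\rm i}=rT_{\rm f}$, $r>1$, that is cut at $\epsilon_{\rm i}=x_{\rm i}T_{\rm f}$, it starts from

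$$
n_{\rm i}(x)=\frac{\theta(x_{\rm i}-x)}{e^{x/r}-1}. \tag{2}
$$

In a box with density of states $g_0\sqrt\epsilon$, the thermal and condensed particle numbers in units of $g_0T_{\rm f}^{3/2}$ are

$$
N_{\rm th}(t)=\int_0^\infty\!\sqrt x\,n\,dx,\qquad N_{\rm c}(t)=\max\{0,\,N_{\rm i}-N_{\rm th}(t)\}. \tag{3}
$$

The equilibrium value of $N_{\rm th}$ is $N_{\rm eq}=\Gamma(\tfrac32)\zeta(\tfrac32)=2.315$. The total number $N_{\rm i}$ belongs to the actual initial chemical potential $\mu_{\rm i}<0$, so that $N_{\rm i}<N_{\rm th}(0)$. We assume $N_{\rm i}>N_{\rm eq}$, so that a condensate forms. An overshoot then means that $N_{\rm th}(t)<N_{\rm eq}$ at some time.

The $^{39}$K parameters are $T_{\rm i}=130$ nK, $T_{\rm f}=32.5$ nK and $\epsilon_{\rm i}=15.56$ nK, with an equilibrium condensate fraction of 40% [7,10]. Thus $r=4$, $x_{\rm i}=0.479$ and $N_{\rm i}=N_{\rm eq}/0.6=3.86$.

The Hopf–Cole transformation does not require a constant $D$. Let

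$$
u=\exp\Big(-\!\int_x^\infty\! n\,dy\Big),\qquad n=u'/u,\qquad \xi=1-e^{-x}. \tag{4}
$$

Then $u''+u'=u\,(n'+n+n^2)$. Integrating Eq. (1) from $x$ to infinity, where the flux vanishes, gives

$$
\partial_tu=\gamma\,(u''+u')=A(\xi)\,\partial_\xi^2u,\qquad A=e^{-2x}\gamma . \tag{5}
$$

The boundary values are $u=1$ at $\xi=1$ and $u=0$ at $\xi=0$. The latter is the condition at the singularity of Ref. [5]. Equilibrium corresponds to $u=\xi$, and

$$
N_{\rm th}=N[u]\equiv-\int_0^\infty\frac{\ln u}{2\sqrt x}\,dx . \tag{6}
$$

The initial function is

$$
u_{\rm i}=\left[\frac{1-e^{-x/r}}{1-e^{-x_{\rm i}/r}}\right]^r\quad(x\le x_{\rm i}),\qquad u_{\rm i}=1\quad(x\ge x_{\rm i}). \tag{7}
$$

Its second derivative $\kappa=\partial_\xi^2u_{\rm i}$ is a finite signed measure. Below the cut $\xi_{\rm i}=1-e^{-x_{\rm i}}$ it has the positive density $e^{2x}u_{\rm i}(1-1/r)\,n_{\rm i}(1+n_{\rm i})$. It has a negative point mass at $\xi_{\rm i}$ and vanishes beyond.

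We use standard facts about one-dimensional diffusions [15]. Let $X_t$ be the process with generator $A\partial_\xi^2$, stopped at 0 and 1. It is a bounded martingale and converges to one of the two endpoints. The solution of Eq. (5) is $u(\xi,t)=E_\xi[u_{\rm i}(X_t)]$. It is nondecreasing in $\xi$ and tends to $\xi$ as $t\to\infty$. Inside the interval, $X_t$ has a positive symmetric transition density $p_t(\xi,z)$ with respect to $dz/A(z)$, and

$$
\int_0^\infty p_t(\xi,z)\,dt=G(\xi,z)\equiv\min(\xi,z)\,[1-\max(\xi,z)].
$$

The deviation from equilibrium, $w=u-\xi$, starts from $w_{\rm i}=-\int G(\xi,z)\,\kappa(dz)$. Therefore

$$
w(\xi,t)=-\int E_z[G(\xi,X_t)]\,\kappa(dz),\qquad \partial_tu(\xi,t)=\int p_t(\xi,z)\,\kappa(dz). \tag{8}
$$

The Karlin–McGregor theorem [13] states that

$$
p_t(\xi_1,z_1)\,p_t(\xi_2,z_2)>p_t(\xi_1,z_2)\,p_t(\xi_2,z_1)\qquad(\xi_1<\xi_2,\ z_1<z_2).
$$

Given the signs of $\kappa$, it follows that $\partial_tu(\xi,t)/p_t(\xi,\xi_{\rm i})$ is strictly decreasing in $\xi$. This has two consequences.

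**(a)** At each time, $\partial_tu$ changes sign at most once. If it does, it is positive at low energies and negative at high energies.

**(b)** By Eq. (5), $w$ is first convex and then concave in $\xi$, and it vanishes at both ends. Hence, if $w$ is positive at one energy, it is positive at all higher energies.

Finally, let $U_s(\xi)$ equal $u_{\rm i}$ for $\xi\le s$, and the chord from $(s,u_{\rm i}(s))$ to $(1,1)$ for $\xi\ge s$. The slope of the chord is

$$
C(s)=\frac{1-u_{\rm i}(s)}{1-s}. \tag{9}
$$

On $(0,\xi_{\rm i})$, the function $(1-s)^2\,dC/ds=1-u_{\rm i}-(1-s)\partial_\xi u_{\rm i}$ decreases strictly from 1 to a negative value. Thus $C$ has a single maximum at some $s_*<\xi_{\rm i}$, where the chord is tangent to $u_{\rm i}$. For all $s\ge s_*$ one has $U_s\le u_{\rm i}$.

Since $U_{s_*}$ is convex, Jensen's inequality gives $u\ge U_{s_*}$ at all times. As $N[U_{s_*}]$ is finite, dominated convergence shows that $N_{\rm th}(t)$ is continuous and tends to $N_{\rm eq}$ for every coefficient.

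## III. Overshoot with energy-dependent drift and diffusion

### A. Lowest mode and sufficient condition

In this section we assume that $\gamma/x$ is bounded away from zero as $x\to0$. This holds for all the coefficients of Refs. [4–7,10]. Let $\phi_\lambda$ solve

$$
(e^x\phi_\lambda')'=-\lambda\,e^x\phi_\lambda/\gamma,\qquad\phi_\lambda(0)=0,\quad\phi_\lambda'(0)=1, \tag{10}
$$

so that $e^{-\lambda t}\phi_\lambda$ solves Eq. (5). The integrated form of Eq. (10) is a Volterra equation. Hence $\phi_\lambda$ and $\phi'_\lambda$ depend continuously on $\lambda$, uniformly on bounded intervals.

For $\lambda=0$ the solution is $\xi$. Let $\lambda_*\ge0$ be the largest $\lambda$ for which $\phi_\lambda$ is positive on $(0,\infty)$, and call this mode $\phi_*$. No spectral gap is assumed. We define

$$
S=\big\langle e^x\phi_*'\big\rangle=-\int\phi_*\,\kappa(d\xi),\qquad\langle f\rangle\equiv\int_0^{x_{\rm i}}f\,u_{\rm i}'\,dx , \tag{11}
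$$

where the second form follows by partial integration. The weight $u_{\rm i}'\,dx$ is a probability distribution on the energies below the cut.

Suppose that $S>0$. For $\lambda>\lambda_*$, the mode $\phi_\lambda$ has a first zero $R$, which tends to infinity as $\lambda\downarrow\lambda_*$. We fix $\lambda$ so close to $\lambda_*$ that $R>x_{\rm i}$ and $\langle e^x\phi'_\lambda\rangle>0$. With $w_{\rm i}(R)=e^{-R}$, partial integration yields

$$
\lambda\int_0^Rw_{\rm i}\,\phi_\lambda\frac{e^x}{\gamma}\,dx=\langle e^x\phi_\lambda'\rangle+|\phi'_\lambda(R)|>0. \tag{12}
$$

Let $\tilde w$ solve Eq. (5) on $0<x<R$, with initial value $w_{\rm i}$ and zero boundary values. Its overlap with $\phi_\lambda$, taken as in Eq. (12), decays as $e^{-\lambda t}$ and stays positive.

As long as $w(R,t)\ge0$, the maximum principle gives $w\ge\tilde w$, so the overlap of $w$ is positive too. At a first time with $w(R,t)=0$, property (b) would give $w\le0$ on all of $(0,R)$, which is a contradiction. Therefore $w\ge\tilde w$ at all times.

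The problem on $(0,R)$ has a discrete spectrum because $\int_0^Rx\,dx/\gamma$ is finite, and $\phi_\lambda$ is its ground state. By Eq. (12), $e^{\lambda t}\tilde w$ tends to $2b\,\phi_\lambda$ at interior points, with some $b>0$.

Choose $\Lambda>\lambda$, and $\delta<R$ such that $\phi_\Lambda>0$ on $(0,\delta]$. From some time $t_0$ on, $w(\delta,t)\ge b\,e^{-\lambda t}\phi_\lambda(\delta)$. Moreover $w\ge-\xi$, and both modes are comparable to $\xi$ on $(0,\delta]$. For a sufficiently large constant $B$, the maximum principle therefore gives

$$
w\ge b\,e^{-\lambda t}\phi_\lambda-B\,e^{-\Lambda t}\phi_\Lambda\qquad(0<x\le\delta,\ t\ge t_0). \tag{13}
$$

The right-hand side eventually becomes positive on all of $(0,\delta]$. By (b), $u>\xi$ then holds at every energy, and Eq. (6) gives the following result.

*If $S>0$, the condensate fraction exceeds its equilibrium value at all sufficiently late times.*

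### B. Necessary and sufficient condition

Now let $\gamma/x$ be nonincreasing. This class contains the constant coefficient, the linear one, all concave ones, and the ansatz of Ref. [10]. We show that the converse holds in a strong form.

The main step is to prove that the weight $\omega=e^x\phi_*/\gamma$ is nondecreasing. Put $\psi=e^x\phi_*$, which obeys $\psi''-\psi'=-\lambda_*\psi/\gamma$. The function $W=e^{-x}(x\psi'-\psi)$ satisfies

$$
W(0)=0,\qquad W'=e^{-x}\psi\,\big(1-\lambda_*x/\gamma\big). \tag{14}
$$

The bracket is nonincreasing. If $W(x_1)<0$ at some point, the bracket is already negative there, and $W\le W(x_1)$ for all $x\ge x_1$. Then $(\psi/x)'=e^xW/x^2$ would drive $\psi$ to negative values, contrary to its definition. Hence $W\ge0$, and $\omega=(\psi/x)(x/\gamma)$ is a product of positive nondecreasing functions.

Suppose that $S\le0$. Then $\lambda_*>0$, since $\lambda_*=0$ gives $S=1$. The mode $\phi_*$ is positive and concave in $\xi$, so it is bounded and has a limit at infinite energy. Integrating Eq. (10) twice gives

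$$
0\le\phi_*(\infty)=1-\lambda_*\int_0^\infty\phi_*\,dx/\gamma .
$$

Because $\int^\infty dx/\gamma$ diverges in this class, $\phi_*(\infty)=0$. Thus $e^{-\lambda_*t}\phi_*$ has zero boundary values, and equals $E_\xi[\phi_*(X_t)]$. Equations (8) and (11) now give the sum rule

$$
\int_0^\infty\omega\,\partial_tu\,dx=-S\,e^{-\lambda_*t}\ge0 . \tag{15}
$$

The rate at which atoms leave the thermal cloud is

$$
-\frac{dN_{\rm th}}{dt}=\int_0^\infty\rho\,\omega\,\partial_tu\,dx,\qquad\rho=\frac1{2\sqrt x\;u\,\omega}, \tag{16}
$$

where $\rho$ is strictly decreasing in $x$. By (a) and Eq. (15), either $\partial_tu>0$ everywhere, or it changes sign from positive to negative at a single point $x_0$. In the first case the rate is positive. In the second case $[\rho-\rho(x_0)]\,\partial_tu>0$ for $x\ne x_0$, so that

$$
-\frac{dN_{\rm th}}{dt}>-\rho(x_0)\,S\,e^{-\lambda_*t}\ge0 . \tag{17}
$$

The negative part of the integrand in Eq. (16) is bounded by the integrable function $\rho(x_0)\,\omega|\partial_tu|$, which justifies the differentiation. Since $N_{\rm th}\to N_{\rm eq}$, we arrive at the criterion.

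*For nonincreasing $D/\epsilon$, the condensate fraction overshoots if and only if $S>0$. If $S\le0$, it increases strictly from its onset to its equilibrium value.*

### C. Application to the deep quench

Table I lists $S$ for three coefficients. For constant $\gamma$, and whenever $\gamma\to0$ at high energy, $\lambda_*$ can be read off from the equation $y''+(\lambda/\gamma-1/4)\,y=0$ for $y=e^{x/2}\phi_\lambda$. In the latter case its solutions oscillate for every $\lambda>0$. For $\gamma=x$ one has $\phi_\lambda=xe^{-x}\,{}_1F_1(1-\lambda;2;x)$, which has a positive zero precisely when $\lambda>1$.

**Table I.** Lowest mode and overshoot integral.

| $\gamma(x)$ | $\lambda_*$ | $\phi_*$ | $S$ |
|---|---|---|---|
| $1$ | $1/4$ | $xe^{-x/2}$ | $\langle(1-x/2)\,e^{x/2}\rangle$ |
| $x$ | $1$ | $xe^{-x}$ | $1-\langle x\rangle$ |
| $xe^{-x}$, or any $\gamma\to0$ in the UV | $0$ | $1-e^{-x}$ | $1$ |

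The last line shows that a coefficient which vanishes at high energy overshoots for every quench. This applies to $D=\alpha\epsilon e^{-\beta\epsilon}$ with any $\alpha,\beta>0$.

The monotonic curves of Ref. [10] were computed for $\epsilon\le200$ nK and $t\le1200$ ms, with a finite boundary value in place of the pole. We have not repeated that calculation. The absence of overshoot found there cannot hold at all times for the exact solution on the full energy axis.

Within the class of Sect. III B, the linear coefficient is the best choice. To see this, let $S\le0$ for some member of the class, and integrate Eq. (15) over time. The function $w_{\rm i}$ changes sign once, from negative to positive, at some $x_{\rm c}$. Since $\omega$ is nondecreasing,

$$
0\ge\frac S{\lambda_*}=\int_0^\infty\!\omega\,w_{\rm i}\,dx\ge\omega(x_{\rm c})\int_0^\infty\! w_{\rm i}\,dx=\omega(x_{\rm c})\,\big(1-\langle x\rangle\big). \tag{18}
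$$

*Some coefficient with nonincreasing $D/\epsilon$ avoids the overshoot if and only if $\langle x\rangle\ge1$, and in that case $D\propto\epsilon$ does.*

Because $\langle x\rangle<x_{\rm i}$, this is impossible for any cut with $\epsilon_{\rm i}\le T_{\rm f}$. The $^{39}$K quench has $\epsilon_{\rm i}=0.479\,T_{\rm f}$, so no fit within this class can remove its overshoot. Keeping $\mu_{\rm i}<0$ in Eq. (2) does not help. It raises $u_{\rm i}$, hence raises $u$, and lowers $N_{\rm th}$ further.

## IV. Time-dependent condensate formation without overshoot

### A. Monotonic growth for an arbitrary quench

We now turn to coefficients that rise faster than linearly. Reversing the sign of $\beta$ in the ansatz of Ref. [10] gives

$$
\gamma=x\,e^{Kx},\qquad K=-\beta T_{\rm f}>0. \tag{19}
$$

For large $K$, a thermalization front moves from high to low energies. To make this precise, let $K\to\infty$ along times $t$ with $t^{1/K}\to1-s$, where $0<s\le1$. For small $\delta>0$, the process $X_t$ then has three properties.

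1. On $\xi\le s-\delta$ one has $t\max A\to0$. By Doob's inequality, a path started below $s$ stays arbitrarily close to its starting point up to time $t$, with probability tending to one.

2. For $s<1$, the mean exit time from $(s+\delta,1)$ is at most $\int_{s+\delta}^1(1-\xi)\,d\xi/A=O\big((1-s-\delta)^K\big)=o(t)$. A path started at $z$ in this interval thus leaves it in a time negligible compared with $t$. Being a martingale, it exits at 1 with probability $(z-s-\delta)/(1-s-\delta)$.

3. A path started in $[s,s+\delta]$ stays above $s-2\delta$ with probability tending to one, by property 1 applied at the point $s-\delta$. Its mean is conserved, so $E|X-s|\le5\delta+o(1)$ at any time up to $t$.

Letting $\delta\to0$, we find that a path from $z\le s$ ends near $z$. A path from $z>s$ is absorbed at 1 with limiting probability $(z-s)/(1-s)$, and otherwise ends near $s$. Consequently

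$$
u(\xi,t)\to U_s(\xi). \tag{20}
$$

We also need the amplitude of the Boltzmann tail, $c(t)=\lim_{\xi\to1}(1-u)/(1-\xi)$. Divide the first relation in Eq. (8) by $1-\xi$. The ratio $G(\xi,z)/(1-\xi)$ is bounded by one, tends to $z$ for $z<1$, and vanishes at $z=1$. Using $E_z[X_t]=z$ and $\int z\,\kappa(dz)=-1$, one obtains for $s<1$

$$
c(t)=-\int P_z(X_t=1)\,\kappa(dz)\ \to\ -\int_{z>s}\frac{z-s}{1-s}\,\kappa(dz)=C(s). \tag{21}
$$

For $s\ge s_*$ we have $U_s\le u_{\rm i}$, and therefore $N[U_s]\ge N_{\rm th}(0)>N_{\rm i}$. By continuity there is an $s_1<s_*$ such that $N[U_s]>N_{\rm i}$ for all $s\ge s_1$. Define the times $t_*=(1-s_*)^K$ and $t_1=(1-s_1)^K>t_*$.

For large $K$, no condensate is present up to $t_1$. Otherwise there would be a sequence of times $t\le t_1$ with $N_{\rm th}(t)\le N_{\rm i}$. Along a subsequence $t^{1/K}\to1-s$ with $s\ge s_1$. Equation (20) and Fatou's lemma would then give $N[U_s]\le N_{\rm i}$, which is excluded.

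Next, $C(s_1)<C(s_*)$, so Eq. (21) gives $c(t_1)<c(t_*)$ for large $K$. Suppose that $\partial_tu$ were negative somewhere at every time in $[t_*,t_1]$. By (a) and compactness, it would be negative in a fixed neighborhood of $\xi=1$ throughout that time interval. This would imply $c(t_1)\ge c(t_*)$.

Hence $\partial_tu\ge0$ at all energies at some time not later than $t_1$. Since $\partial_tu$ evolves with the positive kernel $p_t$, it is positive from then on. Thus $N_{\rm th}$ decreases strictly to $N_{\rm eq}$ for $t\ge t_1$.

*For every quench there is a $K_0$ such that, for $K>K_0$, the condensate fraction vanishes up to a positive initiation time and then increases strictly to its equilibrium value.*

This argument gives no useful value of $K_0$. We therefore treat the potassium quench separately, with an explicit coefficient.

### B. Closed-form solution for $^{39}$K

Consider

$$
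D(\epsilon)=\gamma_0T_{\rm f}^2\,\big(e^{\epsilon/T_{\rm f}}-1\big)^2 , \tag{22}
$$

which vanishes at $\epsilon=0$, as required in Ref. [10]. We measure time in units of $1/\gamma_0$, so that $A=\xi^2$. In the variable $\sigma=-\ln\xi$, Eq. (5) becomes $\partial_tu=\partial_\sigma^2u+\partial_\sigma u$. The method of images gives

$$
u=e^{-\sigma}+e^{-\sigma/2-t/4}\int_0^\infty H_t(\sigma,y)\,Y(y)\,dy, \tag{23}
$$

$$
H_t(\sigma,y)=\frac{e^{-(\sigma-y)^2/4t}-e^{-(\sigma+y)^2/4t}}{\sqrt{4\pi t}},\qquad Y(\sigma)=e^{\sigma/2}u_{\rm i}-e^{-\sigma/2}.
$$

The occupation numbers follow from $n=u'/u$. Expanding $u_{\rm i}$ in powers of $\xi$ turns Eq. (23) into a series of error functions.

We show that there is no overshoot whenever $r\ge4$ and $\sigma_{\rm i}=-\ln\xi_{\rm i}\le1$. The potassium quench has $r=4$ and $\sigma_{\rm i}=0.9664$.

Two elementary bounds are needed. First, $u_{\rm i}^{1/r}\propto1-(1-\xi)^{1/r}$ is convex in $\xi$ below the cut and vanishes at zero. Therefore

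$$
u_{\rm i}\le\min\{1,\,e^{-4(\sigma-\bar\sigma)}\}\qquad\text{for any }\bar\sigma\ge\sigma_{\rm i}. \tag{24}
$$

Second, Eq. (6) reads $N_{\rm th}=-\int_0^\infty\ln u\;e^{-\sigma/2}\nu(\sigma)\,d\sigma$, with $\nu=\sqrt{\xi/x}\,/\,[2(1-\xi)]$. From $(1-\xi)^2\le\xi/x\le1-\xi/2\le(1-\xi/4)^2$ we obtain

$$
\frac12\le\nu\le\frac12+\frac{3}{8\,(e^\sigma-1)}. \tag{25}
$$

For early times we compare $u$ with the exact solutions $\exp[-k(\sigma-\bar\sigma)+k(k-1)t]$, $0\le k\le4$. They lie above $u_{\rm i}$ by Eq. (24), and are at least one at $\sigma=0$ as long as $t\le\bar\sigma$. The maximum principle gives

$$
-\ln u\ge\Psi(\sigma-\bar\sigma+t),\qquad\Psi(z)=\max_{0\le k\le4}\,(kz-k^2t).
$$

The function $\Psi$ vanishes for $z\le0$. Its second derivative equals $1/(2t)$ on $0<z<8t$ and is zero elsewhere. Two partial integrations and $\nu\ge1/2$ yield

$$
N_{\rm th}(t)\ge\frac2t\,\big(1-e^{-4t}\big)\,e^{(t-\bar\sigma)/2}\qquad(t\le\bar\sigma). \tag{26}
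$$

The logarithmic derivative of the right-hand side is at most $-3/2+4t/3$, so it decreases for $t\le1$. With $\bar\sigma=1$, its value at $t=2/3$ is $2.363>N_{\rm eq}$. There is thus no overshoot for $t\le2/3$.

For later times we use $\ln(u/\xi)\le u/\xi-1$ together with Eq. (23):

$$
N_{\rm eq}-N_{\rm th}\le e^{-t/4}\int_0^\infty Y(y)\,\nu_t(y)\,dy,\qquad\nu_t(y)=\int_0^\infty H_t(\sigma,y)\,\nu(\sigma)\,d\sigma . \tag{27}
$$

The kernel obeys $\int H_t\,d\sigma=\mathrm{erf}(y/2\sqrt t)$ and $H_t\le\sigma y/(2\sqrt\pi\,t^{3/2})$. With Eq. (25) and $\int_0^\infty\sigma\,d\sigma/(e^\sigma-1)=\pi^2/6$, this gives

$$
\frac12\,\mathrm{erf}\Big(\frac y{2\sqrt t}\Big)\le\nu_t(y)\le\frac{y}{2\sqrt{\pi t}}\Big(1+\frac{\pi^2}{16t}\Big). \tag{28}
$$

By Eq. (24), $Y\le\bar Y\equiv\min\{e^{y/2},e^{4-7y/2}\}-e^{-y/2}$. The function $\bar Y$ is positive for $y<4/3$ and negative beyond. Its positive part has the first moment

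$$
M=\int_0^{4/3}y\,\bar Y\,dy=\frac{304\,e^{-2/3}-80\,e^{1/2}}{49}<0.494 .
$$

Applying the upper bound in Eq. (28) to the positive part and the lower bound to the negative part, we find

$$
\sqrt t\,e^{t/4}\,(N_{\rm eq}-N_{\rm th})\le\frac M{2\sqrt\pi}\Big(1+\frac{\pi^2}{16t}\Big)-\frac{\sqrt t}2\int_{4/3}^\infty|\bar Y|\,\mathrm{erf}\Big(\frac y{2\sqrt t}\Big)\,dy . \tag{29}
$$

The right-hand side decreases with $t$, because $\mathrm{erf}(z)/z$ decreases with $z$. It therefore suffices to evaluate it at $t=2/3$, where the first term is below $0.269$.

For the second term we split the integral at $y=2$. The integrals of $|\bar Y|$ over $(4/3,\infty)$ and $(2,\infty)$ are $\tfrac{12}7e^{-2/3}$ and $2e^{-1}-\tfrac27e^{-3}$. The two pieces thus have weights above $0.158$ and $0.721$, and the error function on them exceeds $0.751$ and $0.916$, respectively. The subtracted term is then larger than $0.318$, and Eq. (29) is below $-0.04$ for all $t\ge2/3$.

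A bound of the same order holds on the other side. By Eq. (23), $h=u/\xi$ satisfies

$$
h-1=\int_0^\infty e^{(\sigma-y)/2-t/4}H_t(\sigma,y)\,[h_{\rm i}(y)-1]\,dy .
$$

This kernel describes a drifting Brownian motion absorbed at zero, so its total weight is at most one. By Jensen's inequality, $-\ln h$ is bounded by the same kernel applied to $|\ln h_{\rm i}|=O(y)$. Equation (28) then supplies a constant $B'$ such that

$$
0.04\,\frac{e^{-t/4}}{\sqrt t}<N_{\rm th}(t)-N_{\rm eq}<B'\,\frac{e^{-t/4}}{\sqrt t}\qquad(t\ge2/3). \tag{30}
$$

*With the coefficient (22), the $^{39}$K condensate fraction stays strictly below its equilibrium value at all times, and approaches it with the decay time $\tau_{\rm rel}=4/\gamma_0$.*

Equation (26) also bounds the initiation time. With $\bar\sigma=0.967$ and $t=1/6$, its right-hand side is $3.91>N_{\rm i}$. Hence

$$
\tau_{\rm ini}>\frac1{6\gamma_0}=\frac{\tau_{\rm rel}}{24}. \tag{31}
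$$

At a scattering length of 400 Bohr radii, Ref. [10] uses an equilibration time of 210 ms. It calculates an initiation time of about 2 ms, against a measured value of 46 ms. If $\tau_{\rm rel}$ is identified with that equilibration time, Eq. (31) gives $\tau_{\rm ini}>8$ ms. This comparison is only indicative, since the two time scales are defined differently and Eq. (31) is one-sided.

## V. Summary and conclusions

We have determined analytically when the nonlinear boson diffusion model produces an overshoot of the condensate fraction. For all coefficients with nonincreasing $D/\epsilon$, the sign of the integral (11) separates overshoot from strictly monotonic growth. The linear coefficient is optimal in this class, but the whole class fails when the cut lies at or below the final temperature, as it does in the Cambridge experiment. A coefficient that vanishes in the UV, such as that of Ref. [10], fails for every quench.

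The defect can be removed by letting diffusion increase steeply with energy. For any quench, $D=\alpha\epsilon e^{-\beta\epsilon}$ with sufficiently negative $\beta$ fills the thermal tail first, and the condensate then grows monotonically after a finite delay. For $^{39}$K, the coefficient (22) gives a closed-form solution without overshoot, together with the late-time law (30) and the bound (31) on the initiation time.

These are statements about the model as formulated in Refs. [6,10], with a fixed final temperature and a condensate inferred from the particle balance. The rising coefficients have not been derived from the collision term, and no fit to the data has been made. For the coefficient (22), monotonicity of the growth curve has not been proved. For future fits to deep-quench data, the criterion shows in advance that a curve without overshoot requires $D/\epsilon$ to increase over some range of energies.
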